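# Finite growth of arbitrarily tall discrete nonlinear Schrödinger breathers interacting with excited neighbouring sites

Claude

*Autonomous unpublished manuscript*

**Abstract.** Johansson and Aubry found by perturbation theory that a breather of the discrete nonlinear Schrödinger (DNLS) equation grows when a weak perturbation makes it radiate. For the perturbations they considered, growth stops once the breather frequency $\Lambda$ reaches the phonon bandwidth $4C$. We prove that radiative growth occurs for all sufficiently large $\Lambda/C$, and can be caused by perturbations whose norm is an arbitrarily small fraction of that of the breather. The perturbation consists of a few excited neighbouring sites with a combination frequency in the phonon band. For an infinite family of resonances, of unbounded order, we obtain the growth law in closed form. The emitted wave number increases linearly in time at an explicit nonzero rate, and $\Lambda$ increases by a finite multiple of $C$. The results hold for open sets of initial states of the infinite cubic chain, with error bounds and without spectral or golden-rule hypotheses.

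## I. INTRODUCTION

Anharmonic lattices support localized, time-periodic vibrations known as discrete breathers [1–3]. Their existence at weak coupling is a theorem [2]. Much less is known about how they gain or lose energy, although this determines whether localization progresses or is eventually undone.

For the DNLS chain, the basic growth mechanism was identified by Johansson and Aubry [4], using methods related to those for continuum solitons [5]. When a harmonic of a small perturbation falls in the phonon band, the breather radiates, and the balance of norm and energy forces its frequency to increase. Internal modes, which were found only for $\Lambda/C\lesssim1.7$, always have this effect (see also [6]). Standing-wave phonons can have it only for $\Lambda<4C$. Johansson [7] then showed that for general small multimode perturbations all lowest-order growth and decay processes disappear above $4C$.

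Later work on tall breathers has mainly concerned thermal backgrounds, through statistical arguments [8] and simulations showing an extremely slow relaxation [9]. Simulations also show breathers gaining energy at the expense of nearby ones [10]. The results of Refs. [4–10] are formal or numerical.

The closest rigorous results concern small solutions of Schrödinger equations with an external potential. Under a golden-rule hypothesis, an excited state decays and its norm is shared between the ground state and radiation [11,12]. Maeda [13] proved this on the lattice for resonances of any order, with a nonlinearity of higher than cubic order. The slow evolution of DNLS breathers has also been established in finite damped chains [14]. To our knowledge, finite radiative growth has not been proved for the conservative cubic chain, at any frequency.

In this paper we prove such a growth law in the regime $\Lambda\gg4C$. The internal mode is replaced by an excitation of finite amplitude on sites next to the breather. Exact two-frequency breathers of this kind exist when their combination frequencies avoid the phonon band [15], and we treat the opposite case. Two difficulties arise. The radiating harmonic is of high order and must be shown not to vanish. Moreover, the emitted wave acquires a nonlinear phase of order one during the growth, so it cannot be treated as linear.

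Section II describes the model and its normal form. In Sec. III we state the growth law, compute the radiating harmonic and draw the consequences of the conservation laws. Section IV controls the emitted wave and completes the proof, and Sec. V contains concluding remarks.

## II. MODEL AND FRAMEWORK

### A. Model

We consider, for $C>0$ and $\psi\in\ell^2(\mathbb Z)$,

$$
i\dot\psi_n=-C(\psi_{n+1}+\psi_{n-1}-2\psi_n)-|\psi_n|^2\psi_n . \tag{1}
$$

The Hamiltonian and the norm $\|\psi\|^2=\sum_n|\psi_n|^2$ are conserved. A phonon of wave number $q$ has time dependence $e^{-2iC(1-\cos q)t}$. The single-site breather is $\phi_n(\Lambda)e^{i\Lambda t}$, with $\phi=\sqrt\Lambda\,\delta_{n0}+O(C)$ in $\ell^2$ as $C\to0$ [2]. By scaling, only $\Lambda/C$ matters. We therefore study tall breathers by keeping the amplitudes fixed and letting $C\to0$.

The frequency of a strongly excited site is defined as its mean rate of rotation,

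$$
\Lambda_j(t)=C\,[\arg\psi_j(t+1/C)-\arg\psi_j(t)] , \tag{2}
$$

with a continuous branch of the argument. For an exact breather this equals $\Lambda$. Constants implied by $O(\cdot)$ and $\lesssim$ are independent of $C$ and $t$.

### B. Resonant clusters

Let the sites $0,\dots,r$ be excited, with $r\ge1$ and the breather at site $0$. Fix integers $k_0\ge1$ and $k_1,\dots,k_{r-1}\ge0$, and put

$$
K=\sum_{j<r}k_j,\qquad m=(-k_0,\dots,-k_{r-1},K+1),\qquad p=\sum_{j<r}(r-j)k_j . \tag{3}
$$

Note that $\sum_jm_j=1$. We choose intensities $I^0_j>0$ such that, for $l\in\mathbb Z^{r+1}$,

$$
l\cdot I^0=0\quad\text{if and only if}\quad l\in\mathbb Z m . \tag{4}
$$

In particular the $I_j^0$ are distinct. Within $O(C)$ of $I^0$, the combination frequency $-\sum_j m_j\Lambda_j$ can lie anywhere in the phonon band $(0,4C)$.

For $r=1$ this is the radiation condition of Ref. [4], namely $\Lambda_0<(k_0+1)\omega<\Lambda_0+4C$, with internal frequency $\omega=\Lambda_0-\Lambda_1$.

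The strength of the radiation will be given by

$$
a(I)=\sqrt{I_r}\;K!\prod_{j<r}\frac{\gamma_j^{k_j}}{k_j!},\qquad
\gamma_j=\sqrt{\frac{I_r}{I_j}}\prod_{i=j+1}^{r}\frac{I_j}{(I_j-I_i)^2}. \tag{5}
$$

We write $a=a(I^0)$. Evidently $a>0$.

### C. Normal form

After removing a factor $e^{-2iCt}$ from $\psi$, the Hamiltonian is

$$
\mathcal H=-\sum_n\left[C(\psi_n^*\psi_{n+1}+{\rm c.c.})+\tfrac12|\psi_n|^4\right].
$$

In the cluster we write $\psi_j=\sqrt{I_j}e^{i\theta_j}$, so that $\dot I=\partial_\theta\mathcal H$ and $\dot\theta=-\partial_I\mathcal H$. Outside it we write $u_n=\psi_n$. Let $\mathcal H_{\rm out}(u)$ be the Hamiltonian of the two outer half-chains with fixed ends, and let $\vartheta=m\cdot\theta$.

**Lemma 1.** *For every $N'$ there are a range $R$ and, for small $C$, an analytic canonical transformation, defined for $I$ near $I^0$ and small $u$, after which*

$$
\mathcal H=-\tfrac12|I|^2+\mathcal H_{\rm out}(u)+Z+\mathcal R . \tag{6}
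$$

*The transformation commutes with global phase rotations and is $O(C)$-close to the identity together with its first derivatives. It involves only sites within distance $R$ of the cluster, as do $Z$ and $\mathcal R$. The first derivatives of $\mathcal R$ are $O(C^{N'})$ when $|u_n|\lesssim C^{1/2}$.*

*The function $Z$ is a polynomial in $C,u,u^*$, divisible by $C^2$ and analytic in $I$, and depends on the angles only through $\vartheta$. Its part linear in $u,u^*$ is*

$$
-(-1)^KC^{p+1}a(I)\,(e^{i\vartheta}u_{r+1}^*+{\rm c.c.})+O(C^{p+2}|u|). \tag{7}
$$

*Proof.* We use Lie transforms, as is usual for localized states [16]. Give $C$ degree 2 and each $u_n$ or $u_n^*$ degree 1. By (4), a term $g(I,u)e^{il\cdot\theta}$ with $l\notin\mathbb Zm$ can be removed by a generator proportional to $ge^{il\cdot\theta}/(l\cdot I)$.

A bracket in $(I,\theta)$ adds degrees. A bracket in $u$ adds them and subtracts 2, but every term containing $u$ has degree at least 3. Hence removing the terms of one degree creates only terms of higher degree, and finitely many steps suffice. Each generator is $O(C)$ and involves finitely many sites and harmonics. Taylor's theorem bounds the remainder.

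To identify $Z$, temporarily denote by $C'$ the coupling on all bonds other than the $r$ internal ones, and proceed in two stages. First normalize the isolated cluster. Its harmonics have $\sum l_j=0$, so only $l=0$ is resonant. Its Hamiltonian becomes $-\frac12|I|^2$ plus a function of $I$ of order $C^2$, up to the remainder. Let $\Psi_j(I,\theta)$ be the old amplitudes in the new variables. The coupling to the outside is now

$$
-C'(\Psi_0u_{-1}^*+\Psi_ru_{r+1}^*+{\rm c.c.}).
$$

In the second stage we remove all remaining nonresonant terms. To first order in $C'$ this leaves the resonant harmonics of the coupling unchanged, because brackets with angle-independent functions do not alter harmonics.

For a monomial containing $e^{il\cdot\theta}$, and for $0\le b<r$, define

$$
\kappa_b=l_0+\dots+l_b+\#\{\text{factors }u_n,\ n<0\}-\#\{\text{factors }u_n^*,\ n<0\}.
$$

Every monomial of $\mathcal H$ is divisible by $C^{\sum_b|\kappa_b|}$. The $\kappa_b$ add under brackets, so this property persists throughout the construction.

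By phase invariance, the only resonant linear monomials are $e^{i\vartheta}u_n^*$ and their conjugates. For these, $\sum_b|\kappa_b|$ equals $p$ if $n>r$, and $p+r$ if $n<0$. On setting $C'=C$, it follows that $Z$ is divisible by $C^2$. It also follows that the only linear term of order $C^{p+1}$ comes from the coefficient of $C^pe^{i\vartheta}$ in $\Psi_r$. This coefficient is shown in Sec. III B to be $(-1)^Ka(I)$. ∎

## III. BREATHER INTERACTING WITH EXCITED NEIGHBOURS

### A. The growth law

Let $\mathcal N_{\rm out}$ be the norm outside the cluster, and let $\Delta$ denote the change of a quantity since $t=0$. For an initial wave number $q_0\in(0,\pi)$, define

$$
\nu=|m|^2a^2C^{2p},\qquad
q_*=\begin{cases}\pi,&q_0\ge\pi/2,\\ \min(\pi,\ q_0+\tan q_0),&q_0<\pi/2.\end{cases} \tag{8}
$$

**Theorem.** *Fix $m$ and $I^0$ satisfying (3) and (4), wave numbers $0<q_0<q_1<q_*$, and $N\ge2p+1$. For all sufficiently small $C$ there is a state $\psi^C$, with*

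$$
\psi^C_j=\sqrt{I^0_j}+O(C)\quad(0\le j\le r),\qquad \mathcal N_{\rm out}=O(C^{5/4}),
$$

*such that every solution of (1) with $\|\psi(0)-\psi^C\|\le C^{2p}$ has the following properties.*

*(i) For $0\le t\le(q_1-q_0)/\nu$,*

$$
\Delta\Lambda_j(t)=-m_j\,\frac{2C}{|m|^2}\,\bigl[\cos q_0-\cos(q_0+\nu t)\bigr]+O(C^{3/2}). \tag{9}
$$

*During this time $|\psi_n|=O(C^p)$ beyond a fixed distance from the cluster.*

*(ii) For $0\le t\le C^{-N}$,*

$$
\Delta\Lambda_j=-m_j\,\Delta\mathcal N_{\rm out}+O(C^{3/2}), \tag{10}
$$

$$
-O(C^{5/4})\le\Delta\mathcal N_{\rm out}\le\frac{4C(1+\cos q_0)}{|m|^2}+O(C^{5/4}). \tag{11}
$$

Since $m_0=-k_0<0$, the breather grows. By (ii), its frequency does not fall appreciably below the initial value on any prescribed polynomial time scale. When $q_*=\pi$, the growth reached in (i) as $q_1\to\pi$ is half of the upper bound in (ii).

The simplest example has two sites. For any $k\ge1$, take $m=(-k,k+1)$ and $I^0=(\Lambda,k\Lambda/(k+1))$. Then (4) holds, and (5) gives

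$$
\nu=(2k^2+2k+1)\,k^{k+1}(k+1)^{3k-1}\,\frac{C^{2k}}{\Lambda^{2k-1}} . \tag{12}
$$

For $k=1$ and $q_0=\pi/2$, the law reads

$$
\Delta\Lambda_0\simeq\tfrac25\,C\sin(20C^2t/\Lambda),\qquad 20C^2t/\Lambda<\pi/2 .
$$

The amount of growth is independent of the height of the breather.

With three sites, the perturbation can be made relatively small.

**Corollary.** *For every $\epsilon>0$ there are $c_\epsilon>0$ and $M_\epsilon$ with the following property. Whenever $\Lambda\ge M_\epsilon C$, there is a nonempty open set of initial states with $\|\psi(0)-\phi(\Lambda)\|<\epsilon\|\phi(\Lambda)\|$ for which the breather frequency increases by at least $c_\epsilon C$. One may take $c_\epsilon=(2k^2+4k+5)^{-1}$ for any integer $k>3/\epsilon^2$.*

*Proof.* Scale to $\Lambda=1$, choose an irrational $x\in(0,1/k)$, and take

$$
m=(-1,-k,k+2),\qquad I^0=\Bigl(1,\ x,\ \frac{1+kx}{k+2}\Bigr).
$$

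The equation $l\cdot I^0=0$ forces $l_2=-(k+2)l_0$ and $l_1=kl_0$, so (4) holds. Also $I_1^0+I_2^0<3/k<\epsilon^2$. Apply (9) with $q_0=\pi/2$ and $q_1=3\pi/4$. ∎

### B. Strength of the radiating harmonic

We now compute the coefficient needed in Lemma 1. Continue the first stage of its proof to all orders, as a formal series. For $I$ near $I^0$, any required finite order is defined. The $\Psi_j$ then solve the equations of the isolated cluster, with $\dot\theta=I+O(C^2)$.

Each term of $e^{-i\theta_j}\Psi_j$ or $e^{i\theta_j}\Psi_j^*$ is proportional to $C^\alpha e^{il\cdot\theta}$, with $\sum l_j=0$ and $\alpha\ge\sum_b|\kappa_b|$. Give it the weight $\alpha+\sum_b\kappa_b$, which is nonnegative and additive. The terms of weight zero are the monomials in

$$
\zeta_b=Ce^{i(\theta_{b+1}-\theta_b)} ,
$$

and the term we seek is among them.

Let $x_j$ and $\tilde x_j$ be the parts of $\Psi_j$ and $\Psi_j^*$ obtained by keeping weight zero. They are no longer complex conjugates. With $D=-i\sum_jI_j\partial_{\theta_j}$ and $\rho_j=x_j\tilde x_j$, they satisfy

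$$
Dx_j=\rho_jx_j+Cx_{j+1},\qquad -D\tilde x_j=\rho_j\tilde x_j+C\tilde x_{j-1}, \tag{13}
$$

where $x_{r+1}=\tilde x_{-1}=0$. This is an open version of the integrable discrete self-trapping chain with one-way hopping [17]. We solve it in the manner of Moser's solution of the open Toda chain [18].

Define matrices $L$ and $M$ by

$$
L_{ij}=C^{i-j}x_i\tilde x_j\ \ (i\ge j),\qquad M_{jj}=\rho_j,\qquad L_{j,j+1}=M_{j,j+1}=1,
$$

with all other entries zero. Equation (13) gives, for $i\ge j$,

$$
DL_{ij}=(\rho_i-\rho_j)L_{ij}+L_{i+1,j}-L_{i,j-1},
$$

and hence $DL=[M,L]$. Thus $D$ annihilates the coefficients of $\det(\lambda-L)$. These are series in the $\zeta_b$, and by (4) no nonconstant monomial is annihilated by $D$. Therefore $\det(\lambda-L)=\prod_j(\lambda-I_j)$.

Put $\sigma=1/x_r$, so that $-D\sigma=\rho_r\sigma=\tilde x_r$. The last columns of $L$ and $M$ coincide, and the last row of $M$ has the single entry $\rho_r$. Hence

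$$
D(L^k)_{rr}=\rho_r(L^k)_{rr}-(L^{k+1})_{rr},
$$

and by induction $(-D)^k\sigma=(L^k)_{rr}\,\sigma$. The Cayley–Hamilton theorem gives $\prod_j(D+I_j)\sigma=0$. Using (4) again, we find

$$
\sigma=\sum_j\sigma_j,\qquad \sigma_j\propto e^{-i\theta_j},\qquad \sigma_r=I_r^{-1/2}e^{-i\theta_r},\qquad \tilde x_r=\sum_jI_j\sigma_j .
$$

To determine $\sigma_j$ for $j<r$, we use the second equation in (13):

$$
C\tilde x_{r-1}=D^2\sigma-\frac{(D\sigma)^2}{\sigma}=\frac1\sigma\sum_{i<j}(I_i-I_j)^2\sigma_i\sigma_j .
$$

The part of the right-hand side proportional to $e^{-i\theta_j}$ is $(I_j-I_r)^2\sigma_j$. The corresponding part of $\tilde x_{r-1}$ does not involve $\zeta_{r-1}$, so it is the same as in the cluster with site $r$ removed. Indicating the last site by a superscript, we obtain

$$
\sigma_j^{(r)}=\frac{CI_j}{(I_j-I_r)^2}\,\sigma_j^{(r-1)},\qquad \sigma_j^{(j)}=I_j^{-1/2}e^{-i\theta_j}.
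$$

Consequently

$$
x_r=\frac{\sqrt{I_r}\,e^{i\theta_r}}{1+\sum_{j<r}\gamma_jC^{r-j}e^{i(\theta_r-\theta_j)}} . \tag{14}
$$

Since $\vartheta=\theta_r+\sum_{j<r}k_j(\theta_r-\theta_j)$, the multinomial theorem shows that the coefficient of $C^pe^{i\vartheta}$ is $(-1)^Ka(I)$. This completes the proof of Lemma 1.

### C. Consequences of the conservation laws

From now on we use the variables of Lemma 1, with $N'=N+2p+2$. We combine the two sites at distance $n\ge1$ from the cluster into a vector, and define

$$
v_n=C^{-1/2}e^{-i\vartheta}(u_{-n},u_{r+n}),\qquad \eta=C^{p-1/2},\qquad P=\|v\|^2-\|v(0)\|^2 .
$$

By phase invariance, $Z=C^2W(I,v)$. Let $F=\partial W/\partial v^*$, which is supported in $n\le R$. For bounded $v$, Lemma 1 gives

$$
\begin{aligned}
W(I,v)&=W(I,0)+O(\eta|v|+C|v|^2),\\
F_n(I,0)&=-(-1)^K\eta\,\delta_{n1}\,(0,a(I))+O(C\eta),\qquad \partial_vF,\ \partial_{v^*}F=O(C).
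\end{aligned}\tag{15}
$$

These estimates may be differentiated in $I$. The initial states, specified in Sec. IV A, will satisfy

$$
I(0)=I^{\rm in}+O(C^{2p}),\qquad I^{\rm in}=I^0+\frac{2C\cos q_0}{|m|^2}\,m,\qquad \|v(0)\|^2\lesssim C^{1/4}. \tag{16}
$$

The total norm $\sum_jI_j+\|u\|^2$ is conserved, and $\partial_\theta Z=m\,\partial_\vartheta Z$. Hence $I+m\|u\|^2$ changes only through $\mathcal R$. As long as $\|v\|$ stays below a fixed bound and $t\le2C^{-N}$, we have

$$
I(t)=I(0)-CmP+O(C^{2p+2}). \tag{17}
$$

Inserting this into the conservation of (6), and using (15) and (16), gives

$$
2P\cos q_0-\tfrac12|m|^2P^2+C^{-2}\mathcal H_{\rm out}=O(C^{1/4}).
$$

Since $\mathcal H_{\rm out}\le2C^2\|v\|^2$ and $P\ge-\|v(0)\|^2$, it follows that

$$
-O(C^{1/4})\le P\le\frac{4(1+\cos q_0)}{|m|^2}+O(C^{1/4}).
$$

By continuity, the assumed bound on $\|v\|$ therefore holds up to $t=2C^{-N}$.

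Finally, $\dot\theta_j=I_j+O(C^2)$ and $\dot I=O(C^{5/2})$, while the original phase is $\arg\psi_j=\theta_j-2Ct+O(C)$. Thus

$$
\Lambda_j=I_j-2C+O(C^{3/2}),\qquad \mathcal N_{\rm out}=C\|v\|^2+O(C^{3/2}). \tag{18}
$$

This proves part (ii) of the theorem.

## IV. BREATHER INTERACTING WITH ITS OWN RADIATION

It remains to find $P(t)$. As in Ref. [4], its rate of change should be the norm current of an outgoing wave. We must prove that the nonlinear chain sends almost nothing back. We do so by estimating the error in the local wave number, which avoids any need to follow the phase. This idea is borrowed from the modulated-energy method for semiclassical limits [19].

### A. The outgoing wave

Let $s=Ct$, and denote $d/ds$ by a prime. Put $(Tv)_n=v_{n+1}+v_{n-1}$, with $v_0=0$, and $\Omega=\dot\vartheta/C$. Let $\Gamma$ be the map $w\mapsto|w|^2w$, applied to each component. The equations of motion give

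$$
iv'=(\Omega-T)v-\Gamma(v)+F(I,v)+O(\eta^3),\qquad P'=2\,{\rm Im}\langle v,F(I,v)\rangle+O(\eta^4), \tag{19}
$$

where the first error is supported in $n\le R$.

Set $I(P)=I^{\rm in}-CmP$, abbreviate $F(I(P),v)$ as $F(P,v)$, and define

$$
\Omega_0(P)=C^{-1}m\cdot I(P)-C\,m\cdot\partial_IW(I(P),0)=2\cos q_0-|m|^2P+O(C).
$$

Suppose that $|v_n|\lesssim\eta$ for $n\le R$. Then (15)–(17) show that $\Omega=\Omega_0(P)+O(\eta^2)$. They also show that $I$ may be replaced by $I(P)$ in (19) without changing the orders of the errors.

Define $q(P)$ by $2\cos q=\Omega_0(P)$, for $q$ in a compact subinterval of $(0,\pi)$ containing $[q_0,q_1]$ in its interior. At fixed $P$, we seek a stationary outgoing wave,

$$
(2\cos q-T)V+F(P,V)=0,\qquad V_0=0,\qquad V_n=Ae^{iqn}\quad(n\ge R).
$$

This is equivalent to

$$
V_n=-\sum_{l=1}^R e^{iq\max(n,l)}\,\frac{\sin(q\min(n,l))}{\sin q}\,F_l(P,V).
$$

By (15), the right-hand side is a contraction in $(V_1,\dots,V_R)$. Its fixed point is smooth in $P$ and satisfies $V=O(\eta)$ and $|A|^2=\eta^2(a^2+O(C))$. These estimates also hold after differentiation in $P$. Summation by parts gives

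$$
2\,{\rm Im}\langle V,F(P,V)\rangle=2|A|^2\sin q . \tag{20}
$$

The reference evolution is defined by

$$
\bar P'=2|A(\bar P)|^2\sin\bar q,\qquad \bar q=q(\bar P),\qquad \bar P(0)=0 .
$$

In terms of the slow time $\tau=\eta^2s=C^{2p}t$, this gives $d\bar q/d\tau=|m|^2a^2+O(C)$. Hence, for $\tau\le\tau_1=(q_1-q_0)/(|m|^2a^2)$,

$$
\bar q=q_0+\nu t+O(C),\qquad \bar P=\frac{2(\cos q_0-\cos\bar q)}{|m|^2}+O(C). \tag{21}
$$

From now on, $V$ and $A$ are evaluated at $\bar P$.

A ray emitted at slow time $\tau_e$ is located at $X=2(\tau-\tau_e)\sin\bar q(\tau_e)$, where $X=\eta^2n$. In the limit $C=0$, for $0\le\tau_e\le\tau\le\tau_1$,

$$
-\frac{\partial X}{\partial\tau_e}=2\bigl[\sin\bar q(\tau_e)-(\bar q(\tau)-\bar q(\tau_e))\cos\bar q(\tau_e)\bigr].
$$

This is positive if $\bar q(\tau_e)\ge\pi/2$. Otherwise it is positive because $q+\tan q$ is increasing and $q_1<q_*$. Thus the condition $q_1<q_*$ ensures that rays do not cross.

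We extend $\bar q$ to negative times by multiplying its derivative by a fixed smooth cutoff, which falls to zero over a short interval. If that interval and $C$ are small enough, $-\partial X/\partial\tau_e$ stays bounded above and below by positive constants.

The functions $\tau_e(X,\tau)$ and $Q=\bar q(\tau_e)$ therefore have bounded first and second derivatives for $X\ge0$ and $0\le\tau\le\tau_1$. Both are annihilated by $\partial_\tau+2\sin Q\,\partial_X$. We write

$$
q_n(s)=Q(\eta^2n,\eta^2s),\qquad e_n=e^{iq_n},
$$

for the local wave number and its phase factor, so that $e_0=e^{i\bar q}$.

Now define, for $n\ge0$,

$$
E_n=Ae^{i\bar qn}-V_n,\qquad y_n=v_n+E_n,\qquad z_n=y_{n+1}-e_ny_n,\qquad \delta=P-\bar P . \tag{22}
$$

The correction $E$ is $O(\eta)$, vanishes for $n\ge R$, and makes $y_0=A$. The sequence $z$ measures the deviation from an outgoing wave with the predicted local wave number.

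We can now specify $\psi^C$. Let $h$ be a fixed smooth, compactly supported cutoff with $0\le h\le1$ and $h=1$ near zero. The state $\psi^C$ is the one with $I=I^{\rm in}$, $\theta=0$ and

$$
y_n=A\,h(\eta^{3/2}n)\prod_{l<n}e_l(0).
$$

All states within distance $C^{2p}$ of it satisfy (16), together with

$$
\|z(0)\|\lesssim\eta^{7/4},\qquad \sup_n|y_n(0)|\le2a\eta,\qquad \delta(0)=0 . \tag{23}
$$

### B. Equations for the deviation

Suppose that on an interval $0\le s\le s_1\le\tau_1\eta^{-2}$ we have

$$
\sup_n|y_n(s)|\le\mu\eta , \tag{24}
$$

where $\mu>2a$ is a constant to be chosen. Implied constants may depend on $\mu$ unless stated otherwise. By Sec. III C, $\|y\|\lesssim1$. Write $|z|_R^2=\sum_{n\le R}|z_n|^2$.

The difference $v_n-V_n=y_n-Ae^{i\bar qn}$ vanishes at $n=0$. Summing the definition of $z$ therefore gives

$$
|v_n-V_n|\lesssim|z|_R+\eta^3\qquad(n\le R).
$$

Also $|\Omega-2\cos\bar q|\lesssim|\delta|+\eta^2$. Since $(2\cos\bar q-T)E=F(\bar P,V)$, Eq. (19) becomes, for $n\ge1$,

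$$
iy'=(\Omega-T)y-\Gamma(y)+f, \tag{25}
$$

with

$$
f=F(P,v)-F(\bar P,V)-(\Omega-2\cos\bar q)E+\Gamma(y)-\Gamma(v)+iE'+O(\eta^3).
$$

The forcing $f$ is supported in $n\le R$, and

$$
|f|\lesssim C|z|_R+\eta|\delta|+\eta^3 . \tag{26}
$$

Subtracting (20) from the second equation in (19) gives similarly

$$
|\delta'|\lesssim\eta|z|_R+\eta^2|\delta|+\eta^4 . \tag{27}
$$

For $n\ge1$, we differentiate $z_n$ and use (25):

$$
\begin{aligned}
iz_n'={}&[(\Omega-T)z]_n+q_n'e_ny_n-(e_{n+1}-e_n)y_{n+1}-(e_{n-1}-e_n)y_{n-1}\\
&-[\Gamma(y_{n+1})-\Gamma(e_ny_n)]+f_{n+1}-e_nf_n .
\end{aligned}
$$

Substitute $y_{n+1}=e_ny_n+z_n$ and $y_{n-1}=e_{n-1}^*(y_n-z_{n-1})$. The three terms after the first then sum to

$$
\eta^2(\partial_\tau Q+2\sin Q\,\partial_XQ)\,e_ny_n+O\bigl(\eta^4|y_n|+\eta^2|z_n|+\eta^2|z_{n-1}|\bigr),
$$

whose leading part vanishes. By (24), the cubic difference is $O(\eta^2|z_n|)$.

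At $n=0$ we use $y_0=A$, $y_1=z_0+e_0A$ and $y_2=z_1+e_0z_0+e_0^2A+O(\eta^3)$. This yields

$$
iz_0'=(\Omega-e_0)z_0-z_1+(\Omega-2\cos\bar q)\,e_0A+f_1+O(\eta^3).
$$

With $T$ now acting on $n\ge0$ and $z_{-1}=0$, we have obtained

$$
iz_n'=[(\Omega-T)z]_n-e^{i\bar q}z_0\,\delta_{n0}+B_n+G_n , \tag{28}
$$

where $G$ is supported in $n\le R$ and

$$
\|B\|\lesssim\eta^2\|z\|+\eta^4,\qquad \|G\|\lesssim C|z|_R+\eta|\delta|+\eta^3 . \tag{29}
$$

The boundary term in (28) is absorbing:

$$
\frac{d}{ds}\|z\|^2=-2\sin\bar q\,|z_0|^2+2\,{\rm Im}\langle z,B+G\rangle . \tag{30}
$$

### C. Estimate of the deviation

We also need a local smoothing estimate. If $i\xi'=(\Omega(s)-T)\xi+B+G$ on $n\ge0$, with $\Omega$ real and $G$ supported in $n\le R$, then

$$
\Bigl(\int_0^s|\xi|_R^2\Bigr)^{1/2}\lesssim\|\xi(0)\|+b,\qquad b=\int_0^s\|B\|+\Bigl(\int_0^s\|G\|^2\Bigr)^{1/2}. \tag{31}
$$

To see this, remove $\Omega$ by a phase factor. Number the sites from 1 and take ${\rm Im}\,k>0$. The resolvent of $T$ at $2\cos k$ has, up to sign, the kernel

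$$
e^{ik\max(n,l)}\,\frac{\sin(k\min(n,l))}{\sin k},
$$

whose modulus is at most $\min(n,l)$. The resolvent restricted to the first $R+1$ sites is thus bounded uniformly off the real axis. By Kato's theorem [20], such a bound implies $\int|e^{isT}\xi(0)|_R^2\,ds\lesssim\|\xi(0)\|^2$. Duhamel's formula and Minkowski's inequality then give the contribution of $B$. The contribution of $G$ follows from the same resolvent bound by Plancherel's theorem in time.

Define the nondecreasing function $Y$ by

$$
Y(s)^2=\sup_{[0,s]}\|z\|^2+\int_0^s|z|_R^2 .
$$

Since $\sin\bar q$ is bounded below, (30) gives

$$
\sup_{[0,s]}\|z\|^2+\int_0^s|z_0|^2\lesssim\|z(0)\|^2+Yb .
$$

Apply (31) to (28), treating the boundary term as an additional local forcing. The two estimates together give $Y^2\lesssim\|z(0)\|^2+b^2+Yb$, and hence $Y\lesssim\|z(0)\|+b$.

Because $s\lesssim\eta^{-2}$, Eq. (27), the Cauchy–Schwarz inequality and Gronwall's inequality give $|\delta|\lesssim Y+\eta^2$. Then (29) implies

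$$
b\lesssim CY+\eta^2+\eta\Bigl(\int_0^sY^2\Bigr)^{1/2}.
$$

For small $C$ the term $CY$ can be absorbed. With (23), this leaves $Y^2\lesssim\eta^{7/2}+\eta^2\int_0^sY^2$. A second application of Gronwall's inequality yields

$$
Y+|\delta|\lesssim\eta^{7/4}\qquad(0\le s\le s_1). \tag{32}
$$

### D. Bound on the amplitude

We finally justify (24), by following the norm contained in a narrow bundle of rays. Equation (25) gives the continuity equation

$$
(|y_n|^2)'=J_{n-1}-J_n+2\,{\rm Im}\langle y_n,f_n\rangle ,
$$

with current

$$
J_n=2\,{\rm Im}\langle y_n,y_{n+1}\rangle=2\sin q_n\,|y_n|^2+O(\eta|z_n|).
$$

Fix a smooth function $0\le g\le1$, equal to 1 on $[-1,1]$ and supported in $[-2,2]$. For any $\tau_c$, put

$$
g_n(s)=g\!\left(\frac{\tau_e(\eta^2n,\eta^2s)-\tau_c}{\eta^2\ell}\right),\qquad \ell=\eta^{-5/4}.
$$

At each time, this weight is supported on $O(\ell)$ sites. It meets the sites $n\le R$ only during a time $O(\ell)$. Since $\tau_e$ is constant along rays,

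$$
g_n'+2\sin q_n\,(g_{n+1}-g_n)=O(\ell^{-2}).
$$

Summation by parts therefore gives

$$
\frac{d}{ds}\sum_{n\ge1}g_n|y_n|^2=g_1J_0+2\,{\rm Im}\sum_ng_n\langle y_n,f_n\rangle+O\bigl(\ell^{-1}\eta^2+\ell^{-1/2}\eta Y\bigr).
$$

By (32), the last term integrates to $O(\eta^{5/4})$, which is $o(\eta^2\ell)$. By (26) and (32), the contributions of $f$ and of the error in $J_0$ are also $o(\eta^2\ell)$.

The remaining contributions are the initial value and the current $2g_1|A|^2\sin\bar q$. Together they are at most $c\eta^2\ell$, with $c$ independent of $\mu$. Hence, for small $C$,

$$
\sum_ng_n|y_n|^2\le(c+1)\eta^2\ell .
$$

Given a site $n$ and a time $s$, choose $\tau_c=\tau_e(\eta^2n,\eta^2s)$. Then the weight equals 1 on the sites from $n$ to $n+c_1\ell$, with $c_1>0$ independent of $\mu$. At one of these sites, $|y|\le c_2\eta$, with $c_2$ also independent of $\mu$. Across these sites, $|y|$ varies by at most

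$$
\sum|z_l|\lesssim\ell^{1/2}Y\lesssim\eta^{9/8}.
$$

Thus $|y_n|\le(c_2+1)\eta$ for small $C$.

Choose $\mu>\max(2a,c_2+1)$. Then (24) holds strictly at $s=0$ and improves itself, so by continuity it holds up to $s=\tau_1\eta^{-2}$. In the original variables, it gives the amplitude bound $O(C^{1/2}\eta)=O(C^p)$.

Finally, (32) gives $P=\bar P+O(C^{7/8})$. Inserting (21) into (17) and (18) proves (9), and completes the proof of the theorem. ∎

## V. CONCLUDING REMARKS

We have shown that the radiative mechanism of Ref. [4] operates at arbitrarily large $\Lambda/C$. The limit $\Lambda=4C$ is a property of the perturbations considered there. Excitations carrying an arbitrarily small fraction of the breather norm can make much taller breathers grow by a finite multiple of $C$. For all the resonances (3), the rate is explicit and nonzero.

The sharing of norm in (10) is the analogue at finite amplitude of the equipartition laws of Refs. [12,13]. The time dependence is different, however. Growth shifts the radiating frequency through the band, so the inverse powers of time found for small internal modes [4,5] are replaced by the trigonometric law (9). By time reversal, the theorem also provides solutions in which a tall breather decays by the same amount while absorbing an incoming wave of amplitude $O(C^p)$.

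The result has three limitations. First, our perturbations are small relative to the breather, but not relative to $C$. Some such restriction is necessary, since Lyapunov stability [21] excludes finite growth of a fixed breather under perturbations of vanishing norm. Second, the initial states include a weak outgoing tail, and we have not treated the transient produced by omitting it. Third, (9) is proved only until the emitted frequency approaches the band edge or the rays cross. After that we have the bounds (10) and (11), but we have not proved that the gain is permanent.

It remains open whether successive resonances can carry a breather through arbitrarily many bandwidths. This would require control of several overlapping outgoing waves on widely separated time scales.
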